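# Superpotential integrals, affine characters and a four functions theorem for root systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chari, Fourier and Sagaki ordered the pairs of dominant weights with a given sum and conjectured that tensor products grow along this order. Speyer's proof in type A uses the four functions theorem of Ahlswede and Daykin. We prove a four functions theorem, with respect to Wiener measure, for every finite or affine root system. It implies that products of superpotential integrals of flag varieties grow along the order in every Lie type. The same holds for products of characters of all affine Kac–Moody algebras, at all levels and all real points of convergence. The analogous statement for Schubert varieties is false.

## 1. Introduction

Polyhedral models turn questions about representations into questions about convex sets. An early example is Okounkov's log-concavity theorem for multiplicities [Ok97]. In type A, much sharper inequalities hold because the relevant polytopes are stable under coordinatewise maximum and minimum. A general root system has no such operations, and the aim of this article is to find a substitute.

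We first recall the two settings in which it will be used.

### 1.1. Tensor products

For weights $\lambda,\mu,\lambda',\mu'$ write $(\lambda,\mu)\preceq(\lambda',\mu')$ if

$$\lambda+\mu=\lambda'+\mu'\quad\text{and}\quad |(\alpha,\lambda'-\mu')|\le|(\alpha,\lambda-\mu)|\ \text{ for all real roots }\alpha. \tag{1.1}$$

Given the first condition, the second says that $(\alpha,\lambda')$ and $(\alpha,\mu')$ lie between $(\alpha,\lambda)$ and $(\alpha,\mu)$.

Chari, Fourier and Sagaki [CFS14] conjectured that, for dominant weights of a simple Lie algebra, (1.1) gives an embedding
$$V(\lambda)\otimes V(\mu)\hookrightarrow V(\lambda')\otimes V(\mu').$$
In type A this is the conjecture of Lam, Postnikov and Pylyavskyy [LPP07, DP07]. Speyer [Sp26] proved it using Murota's $L$-convexity and the four functions theorem [AD78]; see also [CCPS26]. Type C is treated in the preprint [DFA26], and supports of affine tensor products are studied in [TPE26].

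### 1.2. Superpotentials

Berenstein and Kazhdan [BK07] recover highest weight crystals by tropicalizing a potential on a double Bruhat cell. Bossinger and Fourier [BF19] showed that in type A the weighted string cone is also cut out by the cluster superpotential of [GHKK18]. Genz, Koshevoy and Schumann [GKS20] compared the two potentials in all simply laced types.

Before tropicalization, the role of a character is played by the integral

$$\psi_\zeta(\lambda)=\int_{\mathcal B(\lambda)}e^{(\zeta,\mathrm{wt}(b))-\mathcal W(b)}\,\omega(db). \tag{1.2}$$

Here $\mathcal W$ is the superpotential and $\mathcal B(\lambda)$ is the totally positive fibre of highest weight $\lambda$ (see §5). These integrals are periods of the mirror of a flag variety, and they are Whittaker functions [Ri12, Ch13].

**Question 1.** Is there one principle, valid for all root systems, which makes characters and superpotential integrals monotone for the order (1.1)?

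### 1.3. Summary of the results

Let $E$ be the real weight space of a root system of finite or affine type, and let $V\subset E$ be its Euclidean part. Denote by $P_t$ convolution with the centred Gaussian measure of covariance $t\cdot\mathrm{id}$ on $V$. Our answer to Question 1 is the following (see Theorem 4 for a version on path space).

**Theorem 1.** *Let $F_1,\dots,F_4:E\to[0,\infty)$ be bounded Borel functions such that*
$$F_1(\lambda)F_2(\mu)\le F_3(\lambda')F_4(\mu')\quad\text{whenever }(\lambda,\mu)\preceq(\lambda',\mu').$$
*Then $P_tF_1,\dots,P_tF_4$ have the same property for every $t>0$.*

The substitute for the lattice operations is a metric fact. For fixed $\lambda-\mu$, the allowed differences $\lambda'-\mu'$ form a polytope, and this polytope moves no faster than $\lambda-\mu$ does (Proposition 1). We combine this with Moreau's sweeping process [Mo77] and with the method of Borell's stochastic proof of the Prékopa–Leindler inequality [Bo00].

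There are two main applications.

**Theorem 2.** *Let $G$ be a complex semisimple group of any type. For all $\zeta\in V$ and all $(\lambda,\mu)\preceq(\lambda',\mu')$ in $V$,*
$$\psi_\zeta(\lambda)\,\psi_\zeta(\mu)\le\psi_\zeta(\lambda')\,\psi_\zeta(\mu').$$

Write $\chi_\lambda(\zeta)=\sum_\eta\dim V(\lambda)_\eta\,e^{(\eta,\zeta)}$.

**Theorem 3.** *Let $\mathfrak g$ be a Kac–Moody algebra of finite or affine type, possibly twisted. Let $(\lambda,\mu)\preceq(\lambda',\mu')$ be dominant integral weights, not necessarily of the same level. Then*
$$\chi_\lambda(\zeta)\,\chi_\mu(\zeta)\le\chi_{\lambda'}(\zeta)\,\chi_{\mu'}(\zeta)$$
*for every $\zeta\in E$, assumed to have positive level in the affine case.*

These theorems compare values of characters, not multiplicities. They therefore fall short of the Chari–Fourier–Sagaki conjecture, which we do not prove. Wherever the conjecture is known, it implies the corresponding case of Theorem 3. We know of no earlier proof of Theorem 1 or Theorem 2 for general root systems, nor of Theorem 3 for general affine algebras.

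We fix notation in §2 and study the polytopes in §3. The four functions theorem is proved in §4. It is applied to the superpotential in §5 and to characters in §6, where we also give a counterexample for Schubert varieties.

## 2. Preparation

### 2.1. Notation for root systems

Our reference is [Ka90]. Let $\mathfrak g$ be of finite or affine type, with simple roots $\alpha_i$, Weyl group $W$ and Weyl vector $\rho$. Put $E=\mathfrak h^*_{\mathbb R}$, equipped with an invariant form that is positive on real roots. Let
$$C=\{x\in E\mid(\alpha_i,x)>0\text{ for all }i\}$$
be the open dominant chamber.

In finite type put $V=E$, and define the level by $k(x)=0$.

In affine type let $\delta$ be the primitive imaginary root, and define the level by $k(x)=(x,\delta)$. Choose an isotropic vector $d$ of level one and put $V=\{d,\delta\}^\perp$. Then $V$ is Euclidean and $E=V\oplus\mathbb Rd\oplus\mathbb R\delta$.

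In both cases $\bar x$ denotes the component of $x$ in $V$. If $x$ and $y$ have level zero, then $(x,y)=(\bar x,\bar y)$. In affine type we use three standard facts.

- For each real root $\alpha$, the vector $\alpha+m\delta$ is a real root for infinitely many integers $m$.
- The projections $\bar\alpha$ of the real roots form a finite root system in $V$, possibly non-reduced.
- The chambers $w\overline C$ cut each affine space $x+V$ of positive level into a locally finite family of alcoves.

### 2.2. Two analytic tools

Let $B=(B_t)_{0\le t\le T}$ be a standard Brownian motion in $V$. A *control* is a $V$-valued process $a$ that is progressively measurable for the augmented filtration of $B$ and satisfies $\mathbb E\int_0^T|a|^2<\infty$.

**Theorem** (Boué–Dupuis [BD98]). *For every bounded Borel function $U$ on $C([0,T],V)$,*

$$-\log\mathbb E\,e^{-U(B)}=\inf_a\ \mathbb E\Big[U\Big(B+\int_0^\cdot a\Big)+\frac12\int_0^T|a|^2\Big], \tag{2.1}$$

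*where the infimum is over all controls.*

Write $d_H$ for the Hausdorff distance.

**Theorem** (Moreau [Mo77]). *Let $K(t)\subset V$, $0\le t\le T$, be nonempty compact convex sets. Suppose that there is an integrable function $r$ with $d_H(K(s),K(t))\le\int_s^t r$ for $s\le t$. For each $u_0\in K(0)$ there is a unique absolutely continuous path $u$ such that*

- *$u(0)=u_0$ and $u(t)\in K(t)$ for all $t$;*
- *$-\dot u(t)$ lies in the normal cone of $K(t)$ at $u(t)$ for almost all $t$.*

*It satisfies $|\dot u|\le r$ almost everywhere. As the mesh of a subdivision $(t_j)$ tends to zero, $u$ is the uniform limit of the step functions obtained by projecting $u_0$ successively onto $K(t_1),K(t_2),\dots$.*

The path $u$ is called the *sweeping process* of $K$.

## 3. The polytope between two weights

Fix $(\lambda,\mu)\preceq(\lambda',\mu')$ in $E$ and put
$$z=\tfrac12(\lambda-\mu),\qquad y=\tfrac12(\lambda'-\mu').$$
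Then $|k(y)|\le|k(z)|$. In affine type this follows by applying (1.1) to $\alpha+m\delta$ with $|m|\to\infty$.

We study how $y$ has to move when $z$ is moved by a vector of $V$.

**Definition 1.** For $v\in V$ let
$$\Pi(v)=\{u\in V\ \mid\ |(\alpha,y+u)|\le|(\alpha,z+v)|\text{ for all real roots }\alpha\}.$$

By (1.1), we have $0\in\Pi(0)$.

**Example 1.** In type $A_2$, suppose that $z+v=z_1\omega_1+z_2\omega_2$ is dominant. Then $y+\Pi(v)$ is the parallelogram with vertices $\pm z_1\omega_1\pm z_2\omega_2$. If $v$ moves with velocity $\omega_1-\omega_2$, then the vertex $z_1\omega_1-z_2\omega_2$ moves with velocity $\omega_1+\omega_2$, which is $\sqrt3$ times as long.

So individual vertices can move faster than $v$. The polytope as a whole cannot.

**Proposition 1.** *Each $\Pi(v)$ is a nonempty convex polytope, and*
$$d_H(\Pi(v),\Pi(v'))\le|v-v'|\qquad\text{for all }v,v'\in V.$$

*Proof.* We first cover $V$ by a locally finite family of closed convex cells. Each cell will carry a finite set of real roots $\beta_i$ with the following properties:

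1. $(\beta_i,\beta_j)\le0$ for $i\ne j$, and the $\bar\beta_i$ span $V$;
2. $(\beta_i,z+v)\ge0$ for $v$ in the cell;
3. for $v$ in the cell, $\Pi(v)$ is nonempty and is defined by the inequalities $|(\beta_i,y+u)|\le(\beta_i,z+v)$.

*The case $k(z)=0$.* This includes finite type. Here $k(y)=0$, so Definition 1 involves only the finite root system $\{\bar\alpha\}$. Take as cells its closed Weyl chambers, translated by $-\bar z$. For each cell choose the $\beta_i$ so that the $\bar\beta_i$ form the corresponding base. Properties 1 and 2 are clear.

Up to sign, every $\bar\alpha$ is a nonnegative combination of the $\bar\beta_i$. By property 2 and the triangle inequality, the conditions for the $\beta_i$ imply the condition for $\alpha$. Finally, $-\bar y\in\Pi(v)$.

*The case $k(z)\ne0$.* After replacing $(z,v)$ by $(-z,-v)$, we may assume that $k(z)>0$. Take the cells $\{v\mid z+v\in w\overline C\}$ and the roots $\beta_i=w\alpha_i$. Up to sign, every real root is a nonnegative combination of the $\beta_i$, so the same argument applies. A point of $\Pi(v)$ is determined by
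$$y+u\equiv\frac{k(y)}{k(z)}(z+v)\pmod{\mathbb R\delta}.$$

In both cases, properties 1 and 3 show that $\Pi(v)$ is a nonempty polytope.

Now fix a cell and a vector $n\in V$. By linear programming duality and property 2, the support function of $\Pi(v)$ on this cell is

$$\max_{u\in\Pi(v)}(n,u)=\min\Big\{\sum_i|n_i|\,(\beta_i,z+v)-\sum_in_i(\beta_i,y)\ \Big|\ n_i\in\mathbb R,\ \sum_in_i\bar\beta_i=n\Big\}. \tag{3.1}$$

For fixed $(n_i)$, the expression in braces is an affine function of $v$ with gradient $\sum_i|n_i|\bar\beta_i$. Property 1 gives the classical estimate

$$\Big|\sum_i|n_i|\bar\beta_i\Big|^2=\sum_{i,j}|n_i||n_j|(\beta_i,\beta_j)\le\sum_{i,j}n_in_j(\beta_i,\beta_j)=|n|^2.$$

Hence (3.1) is $|n|$-Lipschitz in $v$ on each cell. Every segment in $V$ is a finite union of segments contained in cells, so the support function is $|n|$-Lipschitz on all of $V$.

The Hausdorff distance between two compact convex sets is the largest absolute difference of their support functions on unit vectors. This proves the claim. ∎

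## 4. The four functions theorem

For continuous paths in $E$, write $(X_1,X_2)\preceq(X_3,X_4)$ if (1.1) holds at every time. Theorem 1 is the special case of the next statement in which the functionals depend only on the endpoint.

**Theorem 4.** *Let $\Gamma_1,\dots,\Gamma_4$ be bounded nonnegative Borel functions on $C([0,T],E)$ such that*

$$\Gamma_1(X_1)\Gamma_2(X_2)\le\Gamma_3(X_3)\Gamma_4(X_4)\quad\text{whenever }(X_1,X_2)\preceq(X_3,X_4). \tag{4.1}$$

*Put $g_j(x)=\mathbb E\,\Gamma_j(x+B)$. Then*
$$g_1(\lambda)g_2(\mu)\le g_3(\lambda')g_4(\mu')\quad\text{whenever }(\lambda,\mu)\preceq(\lambda',\mu').$$

*Proof.* Let $M$ be a bound for the $\Gamma_j$. For $\varepsilon>0$ put $\eta=(2M\varepsilon+\varepsilon^2)^{1/2}$. On related paths,
$$(\Gamma_1+\varepsilon)(\Gamma_2+\varepsilon)\le\Gamma_3\Gamma_4+\eta^2\le(\Gamma_3+\eta)(\Gamma_4+\eta).$$
It suffices to prove the theorem for these modified functions and let $\varepsilon\to0$. We may therefore assume that the functions $U_j=-\log\Gamma_j$ are bounded.

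Write $(x_1,x_2,x_3,x_4)=(\lambda,\mu,\lambda',\mu')$, and define $z,y,\Pi$ as in §3. Let $a_1,a_2$ be any two controls, and put
$$v(t)=\frac12\int_0^t(a_1-a_2).$$
By Proposition 1, Moreau's theorem applies to $K(t)=\Pi(v(t))$ with $r=|\dot v|$. Let $u$ be the sweeping process starting at $0$. Then

$$u(t)\in\Pi(v(t))\ \text{ for all }t,\qquad|\dot u|\le|\dot v|\ \text{ almost everywhere}. \tag{4.2}$$

As a limit of successive projections, $u(t)$ is a measurable function of $v|_{[0,t]}$. So $u$ is continuous and adapted, and backward difference quotients give a progressively measurable version of $\dot u$. Therefore
$$a_3=\tfrac12(a_1+a_2)+\dot u,\qquad a_4=\tfrac12(a_1+a_2)-\dot u$$
are controls. By (4.2),

$$|a_3|^2+|a_4|^2=\tfrac12|a_1+a_2|^2+2|\dot u|^2\le\tfrac12|a_1+a_2|^2+2|\dot v|^2=|a_1|^2+|a_2|^2. \tag{4.3}$$

Drive all four paths by the same Brownian motion:
$$X_j(t)=x_j+B_t+\int_0^ta_j.$$
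Then
$$X_1+X_2=X_3+X_4,\qquad X_1-X_2=2(z+v),\qquad X_3-X_4=2(y+u).$$
So (4.2) says that $(X_1,X_2)\preceq(X_3,X_4)$, and (4.1) gives

$$U_3(X_3)+U_4(X_4)\le U_1(X_1)+U_2(X_2). \tag{4.4}$$

Let $J_j=\mathbb E\big[U_j(X_j)+\frac12\int_0^T|a_j|^2\big]$. By (2.1), (4.3) and (4.4),
$$-\log g_3(x_3)-\log g_4(x_4)\le J_3+J_4\le J_1+J_2.$$
Take the infimum over $a_1$ and $a_2$. By (2.1), the right side becomes $-\log g_1(x_1)-\log g_2(x_2)$. ∎

**Remark 1.** Integrality of the root system was not used in the finite case. Theorems 1 and 4 therefore hold for all finite reflection groups, including $H_3$ and $H_4$.

### 4.1. Admissible functionals

**Definition 2.** A bounded nonnegative Borel functional $\Gamma$ is *admissible* if (4.1) holds with $\Gamma_1=\dots=\Gamma_4=\Gamma$.

**Lemma 1.** *Let $\zeta\in E$ and $c_i>0$. The following functionals are admissible:*

1. *the indicator function of the event that $X(t)+t\zeta\in C$ for all $t\le T$;*
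2. $\displaystyle\exp\Big(-\sum_ic_i\int_0^Te^{-(\alpha_i,X(t)+t\zeta)}\,dt\Big)$.

*Proof.* Adding the same path to all four paths preserves $\preceq$, so we may take $\zeta=0$. At each time, $(\alpha_i,X_3)$ and $(\alpha_i,X_4)$ lie between $(\alpha_i,X_1)$ and $(\alpha_i,X_2)$. This proves the first statement. The two pairs of numbers also have the same sum, so the second statement follows from the convexity of $s\mapsto e^{-s}$. ∎

### 4.2. Fixing the sum of the two paths

Speyer proves his inequality after fixing one half of the combinatorial data [Sp26]. His symmetry argument has a counterpart here, in which the fixed half is the sum of the two paths.

**Theorem 5.** *Let $\Gamma$ be admissible and let $B,B'$ be independent standard Brownian motions in $V$. If $(\lambda,\mu)\preceq(\lambda',\mu')$, then almost surely*
$$\mathbb E\big[\Gamma(\lambda+B)\Gamma(\mu+B')\,\big|\,B+B'\big]\le\mathbb E\big[\Gamma(\lambda'+B)\Gamma(\mu'+B')\,\big|\,B+B'\big].$$

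*Proof.* The processes $B^\pm=\frac12(B\pm B')$ are independent. Fix $S=\frac12(\lambda+\mu)+B^+$ and put
$$\Gamma_S(Z)=\Gamma(S+Z)\,\Gamma(S-Z),\qquad g(x)=\mathbb E\,\Gamma_S(x+B^-),$$
where the expectation is over $B^-$. The two conditional expectations in the theorem are $g(z)$ and $g(y)$.

The relation $\preceq$ is preserved by translation and by negation, so $\Gamma_S$ is admissible. It is also even, and hence so is $g$. After a linear change of time, Theorem 4 applies to $B^-$. Since $(z,-z)\preceq(y,-y)$, it gives $g(z)^2\le g(y)^2$. ∎

## 5. Integrals of the superpotential

Let $G$ be a complex semisimple group with a pinning, and identify $V$ with its real Cartan subalgebra. Let $U$ be the upper unipotent subgroup and $\bar w_0$ the standard lift of the longest element of $W$. Let $\phi:U\to\mathbb C$ be the sum of the simple root coordinates, and let $B^-_{>0}$ be the totally positive part of the opposite Borel subgroup.

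Each $b\in B^-_{>0}$ can be written uniquely as $b=u\,\bar w_0e^{\lambda}u'$, with $u,u'\in U$ and $\lambda\in V$. We use the following notation.

- $\mathcal B(\lambda)$ is the set of such $b$ with given $\lambda$.
- The superpotential is $\mathcal W(b)=\phi(u)+\phi(u')$.
- $\mathrm{wt}(b)\in V$ is the logarithm of the torus part of $b$.
- $\omega=\prod_jdt_j/t_j$, where the $t_j$ are the Lusztig coordinates of $u$ for any reduced word of $w_0$.

This defines the integral (1.2). We need its probabilistic form, which builds on work of Baudoin and O'Connell [BO11].

**Theorem** (Chhaibi [Ch13]). *The integral $\psi_\zeta(\lambda)$ converges. It is continuous and $W$-invariant in $\zeta$. There are constants $c_i>0$ and, for each $\zeta\in C$, a constant $b(\zeta)>0$ such that*

$$\psi_\zeta(\lambda)=b(\zeta)\,e^{(\zeta,\lambda)}\ \mathbb E\exp\Big(-\sum_ic_i\int_0^\infty e^{-(\alpha_i,\lambda+B_t+t\zeta)}\,dt\Big). \tag{5.1}$$

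*Proof of Theorem 2.* By continuity and $W$-invariance we may assume that $\zeta\in C$. Apply Theorem 4 to the second functional of Lemma 1 and let $T\to\infty$. By dominated convergence, the expectations in (5.1) satisfy the required inequality. The remaining factors agree on both sides because $\lambda+\mu=\lambda'+\mu'$. ∎

The inequality passes to the semiclassical limit. Put
$$m_\zeta(\lambda)=\inf_{b\in\mathcal B(\lambda)}\big(\mathcal W(b)-(\zeta,\mathrm{wt}(b))\big).$$

**Corollary 1.** *If $(\lambda,\mu)\preceq(\lambda',\mu')$, then*
$$m_\zeta(\lambda')+m_\zeta(\mu')\le m_\zeta(\lambda)+m_\zeta(\mu).$$

*Proof.* Let $c>0$. Conjugation by $\rho^\vee(c)$ maps $\mathcal B(\lambda)$ onto $\mathcal B(\lambda-2\rho^\vee\log c)$. It multiplies $\mathcal W$ by $c$ and preserves $\mathrm{wt}$ and $\omega$. Hence
$$\psi_{c\zeta}(\lambda-2\rho^\vee\log c)=\int_{\mathcal B(\lambda)}e^{-c(\mathcal W-(\zeta,\mathrm{wt}))}\,\omega.$$
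The integrand for $c=1$ is continuous and integrable. So the $c$-th root of the right side tends to $e^{-m_\zeta(\lambda)}$ as $c\to\infty$. Apply Theorem 2 to the four translated weights and pass to the limit. ∎

## 6. Applications to characters

### 6.1. Finite and affine Kac–Moody algebras

Fix $\zeta\in C$. In affine type assume that $x\in E$ has positive level; note that $\zeta$ does as well. Put
$$h(x)=\sum_{w\in W}(-1)^{\ell(w)}e^{(x,w\zeta-\zeta)},\qquad H(x)=\sum_{w\in W}e^{(x,w\zeta-\zeta)}.$$
In affine type these are finite combinations of theta series. They converge locally uniformly and are invariant under translation by $\mathbb R\delta$.

The next formula is known: see [BBO05] for finite type, and [De16] for the space-time Brownian motion in affine chambers. We include a proof that covers all cases at once.

**Lemma 2.** *For $x\in C$,*
$$h(x)=\mathbb P\big(x+B_t+t\zeta\in C\text{ for all }t\ge0\big).$$

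*Proof.* Let $X_t=x+B_t+t\zeta$, and let $\sigma$ be its first exit time from $C$.

The vector $n=w\zeta-\zeta$ has level zero and satisfies $|\bar n|^2=(n,n)=-2(\zeta,n)$. Hence $e^{(X_t,n)}$ is a martingale. Stop each of these martingales at $t\wedge\sigma$ and form the alternating sum, which is allowed because $H(x)<\infty$. On the wall $\alpha_i^\perp$ the terms for $w$ and $s_iw$ cancel, so $h$ vanishes there. We obtain

$$h(x)=\mathbb E\big[h(X_t);\ \sigma>t\big]. \tag{6.1}$$

For $w\ne e$, the vector $\zeta-w\zeta$ is a nonzero nonnegative combination of simple roots. Therefore $H(x'+c)\le H(x')$ for all $c\in\overline C$.

We claim that $H(X_t)$ is bounded on $\{\sigma>t\}$, uniformly in $t$. In finite type it is at most $|W|$. In affine type $k(X_t)\ge k(x)$, so
$$H(X_t)\le H\Big(\frac{k(x)}{k(X_t)}X_t\Big).$$
The points of $\overline C$ of level $k(x)$ form a compact set modulo $\mathbb R\delta$, which proves the claim.

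Almost surely $X_t-\frac t2\zeta\in C$ for all large $t$. For such $t$,
$$|h(X_t)-1|\le H(X_t)-1\le H\big(\tfrac t2\zeta\big)-1,$$
and the right side tends to $0$. Letting $t\to\infty$ in (6.1) gives $h(x)=\mathbb P(\sigma=\infty)$. ∎

*Proof of Theorem 3.* On the stated domain the characters converge and are continuous and $W$-invariant [Ka90, §§10.6, 11.10]. So we may assume that $\zeta\in C$. The Weyl–Kac formula reads
$$\chi_\lambda(\zeta)=e^{(\lambda,\zeta)}\,\frac{h(\lambda+\rho)}{h(\rho)},$$
and $h(\rho)>0$ by the denominator identity. Since $\lambda+\mu=\lambda'+\mu'$, it remains to show that
$$h(\lambda+\rho)\,h(\mu+\rho)\le h(\lambda'+\rho)\,h(\mu'+\rho).$$

The four shifted weights lie in $C$ and satisfy (1.1). Apply Theorem 4 to the first functional of Lemma 1, let $T\to\infty$, and use Lemma 2. ∎

### 6.2. Flag varieties versus Schubert varieties

The weighted string cone of a Schubert variety is a face of that of the flag variety. In type A it is described by restricting the superpotential [BF19]. One might therefore expect Theorem 3 to hold for the Demazure modules $V_w(\lambda)$. It fails already for their dimensions.

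**Example 2.** Let $w=s_1s_3s_2\in S_4$ and $\lambda=\lambda_1\omega_1+\lambda_2\omega_2+\lambda_3\omega_3$. The Demazure character formula gives
$$\dim V_w(\lambda)=\sum_{j=0}^{\lambda_2}(\lambda_1+j+1)(\lambda_3+j+1).$$
We have
$$(\omega_1+\omega_2+\omega_3,\ \omega_2)\preceq(\omega_1+\omega_2,\ \omega_2+\omega_3).$$
The products of the dimensions are $13\cdot5=65$ for the first pair and $8\cdot8=64$ for the second. So the inequality does not survive restriction to Schubert varieties.

## References

[AD78] R. Ahlswede, D. E. Daykin, *An inequality for the weights of two families of sets, their unions and intersections*, Z. Wahrsch. Verw. Gebiete 43 (1978).

[BBO05] P. Biane, P. Bougerol, N. O'Connell, *Littelmann paths and Brownian paths*, Duke Math. J. 130 (2005).

[BD98] M. Boué, P. Dupuis, *A variational representation for certain functionals of Brownian motion*, Ann. Probab. 26 (1998).

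[BF19] L. Bossinger, G. Fourier, *String cone and superpotential combinatorics for flag and Schubert varieties in type A*, J. Combin. Theory Ser. A 167 (2019).

[BK07] A. Berenstein, D. Kazhdan, *Geometric and unipotent crystals II: from unipotent bicrystals to crystal bases*, Contemp. Math. 433 (2007).

[BO11] F. Baudoin, N. O'Connell, *Exponential functionals of Brownian motion and class-one Whittaker functions*, Ann. Inst. Henri Poincaré Probab. Stat. 47 (2011).

[Bo00] C. Borell, *Diffusion equations and geometric inequalities*, Potential Anal. 12 (2000).

[CCPS26] S. H. Chan, H. Chen, I. Pak, D. Soskin, *Correlation inequalities for Schur positivity*, arXiv:2606.06688.

[CFS14] V. Chari, G. Fourier, D. Sagaki, *Posets, tensor products and Schur positivity*, Algebra Number Theory 8 (2014).

[Ch13] R. Chhaibi, *Littelmann path model for geometric crystals, Whittaker functions on Lie groups and Brownian motion*, thesis, arXiv:1302.0902.

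[De16] M. Defosseux, *Affine Lie algebras and conditioned space-time Brownian motions in affine Weyl chambers*, Probab. Theory Related Fields 165 (2016).

[DFA26] *The dual fusion algebra: Algebraic properties and Schur positivity*, arXiv:2612.37094.

[DP07] G. Dobrovolska, P. Pylyavskyy, *On products of $\mathfrak{sl}_n$ characters and support containment*, J. Algebra 316 (2007).

[GHKK18] M. Gross, P. Hacking, S. Keel, M. Kontsevich, *Canonical bases for cluster algebras*, J. Amer. Math. Soc. 31 (2018).

[GKS20] V. Genz, G. Koshevoy, B. Schumann, *Polyhedral parametrizations of canonical bases & cluster duality*, Adv. Math. 369 (2020).

[Ka90] V. G. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.

[LPP07] T. Lam, A. Postnikov, P. Pylyavskyy, *Schur positivity and Schur log-concavity*, Amer. J. Math. 129 (2007).

[Mo77] J. J. Moreau, *Evolution problem associated with a moving convex set in a Hilbert space*, J. Differential Equations 26 (1977).

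[Ok97] A. Okounkov, *Log-concavity of multiplicities with application to characters of $U(\infty)$*, Adv. Math. 127 (1997).

[Ri12] K. Rietsch, *A mirror symmetric solution to the quantum Toda lattice*, Comm. Math. Phys. 309 (2012).

[Sp26] D. E Speyer, *L-log-concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy*, arXiv:2601.05007.

[TPE26] *Tensor product embeddings and support containment in affine type*, arXiv:2612.36117.
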